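\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\newcommand{\card}[1]{\operatorname{card}(#1)}
\newcommand{\Hom}[2]{\operatorname{Hom}_R(#1,#2)}

\begin{document}

\title[Weak diamond and testing projectivity at simple modules]
{Weak diamond and testing projectivity\\ at simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Trlifaj's theorem that, under the Weak Diamond,
all weakly $R$-projective modules over a small ring $R$ are projective.
The proof tests only at simple modules. It does not invoke the structure
theory of small rings, the Singular Compactness Theorem, or CH.
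\end{abstract}

\maketitle

A module $M$ is $R$-projective if, for each right ideal $I$, every
homomorphism $M \to R/I$ lifts to $R$. Faith \cite[p.~175]{F} asked over
which rings this dual of Baer's condition characterizes projectivity. It is
consistent with ZFC that only the right perfect rings qualify \cite{AIPY}.
Assuming Jensen's Diamond, however, Trlifaj found non-perfect examples among
semiartinian von Neumann regular rings \cite{T1,T2}.

In \cite[Theorem 3.2]{T3}, he proved that CH and the Weak Diamond $\Phi$
imply that all weakly $R$-projective modules over a small ring are
projective (these terms are recalled in Section 2). \v{S}aroch noticed that
CH can be omitted \cite[Remark 3.3]{T3}. That proof combines relative
projectivity along filtrations, test epimorphisms derived in \cite{T2} from
the structure of the layers of $R$, a weak diamond computation on a chain of
projective modules, and Shelah's Singular Compactness Theorem.

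\medskip
Our purpose is to give a simpler proof (Theorem \ref{main}). It is still an
induction on the number of generators, but three things change. First, we
lift only homomorphisms into simple modules. Then the only test maps are the
epimorphisms from $R$ onto simple modules, and one minimal choice settles
the finitely generated case. Second, $\Phi$ is applied before the induction
starts, to a module of arbitrary size, and the argument needs no projective
modules (Lemma \ref{key}). Third, this one lemma serves all uncountable
cardinals. It gives the regular case at once, and it gives the singular case
after closing under supports $\omega$ times. The argument also covers rings
of cardinality $2^{\aleph_0}$ without CH. The ideas taken from earlier work
are listed in Remark \ref{credits}.

\medskip
Modules are right $R$-modules. Apart from Baer's Criterion and the basics of
completely reducible modules and stationary sets, we use one textbook fact
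\cite[Theorem 1.11]{G}: \emph{over a von Neumann regular ring, each finitely
generated submodule of a projective module is a direct summand.}

\section{Max-projectivity}

We will work with the following notion from \cite{AB}.

\begin{definition}
A module $M$ is \emph{max-projective} if for each epimorphism $p : R \to T$
with $T$ simple, each $h \in \Hom MT$ has a \emph{lift}, that is, an
$f \in \Hom MR$ with $pf = h$.
\end{definition}

Clearly, $R$-projective modules are max-projective. Any two epimorphisms
$R \to T$ factorize through each other, so the existence of a lift of $h$
does not depend on the choice of $p$. If $T$ is projective, then $p$ splits
and a lift always exists.

Our chains are increasing, though not necessarily strictly. A chain is
\emph{continuous} if its term at each limit ordinal is the union of the
earlier terms. The ring $R$ is \emph{(right) semiartinian} if each non-zero
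module has a simple submodule.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If all simple modules are injective, then submodules of max-projective
modules are max-projective.
\item If $R$ is semiartinian, then each finitely generated max-projective
module $M$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend the given homomorphism to the whole module, lift it, and restrict
the lift.

(2) As $R$ is semiartinian, there is a continuous chain
$(N_\alpha \mid \alpha \leq \tau)$ from $N_0 = 0$ to $N_\tau = M$ with simple
consecutive factors. Let $q : F \to M$ be an epimorphism with $F$ free. Take
the least $\alpha$ such that $(1 - qs)(M) \subseteq N_\alpha$ for some
$s \in \Hom MF$. Since $M$ is finitely generated, $\alpha$ is zero or a
successor.

Suppose $\alpha = \beta + 1$, and pick $x \in F$ with
$q(x) \in N_\alpha \setminus N_\beta$. The map $M \to N_\alpha/N_\beta$
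induced by $1 - qs$ has a lift $f : M \to R$ through the epimorphism
$r \mapsto q(x)r + N_\beta$. Putting $s'(m) = s(m) + x f(m)$, we get
$(1 - qs')(M) \subseteq N_\beta$, against the minimality of $\alpha$. So
$\alpha = 0$, that is, $qs = 1$.
\end{proof}

\section{Simple modules over small rings}

Let $R$ be semiartinian, with the socle sequence
$(S_\alpha \mid \alpha \leq \sigma + 1)$. This is the continuous chain from
$S_0 = 0$ to $S_{\sigma+1} = R$ in which the \emph{layer}
$L_\alpha = S_{\alpha+1}/S_\alpha$ is the socle of $R/S_\alpha$. Let
$\pi_\alpha : S_{\alpha+1} \to L_\alpha$ be the projection.

\begin{definition}[{\cite[1.3 and 3.1]{T3}}]
A module $M$ is \emph{weakly $R$-projective} if all homomorphisms
$M \to L_\alpha$ ($0 < \alpha \leq \sigma$) with finitely generated image
factorize through $\pi_\alpha$.

The semiartinian ring $R$ is \emph{small} if it is von Neumann regular, its
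primitive factor rings are artinian, $\card R \leq \aleph_1$,
$\sigma < \omega_1$, and $L_\alpha$ is countably generated for
$0 < \alpha < \sigma$.
\end{definition}

The layers will play no role after the next lemma.

\begin{lemma}\label{small}
Let $R$ be small. Then each weakly $R$-projective module is max-projective,
and $R$ has the following property:
\begin{itemize}
\item[$(*)$] $\card R \leq 2^{\aleph_0}$, all simple modules are injective,
and up to isomorphism, only countably many of them are not projective.
\end{itemize}
\end{lemma}

\begin{proof}
The bound on $\card R$ is clear. Let $p : R \to T$ be an epimorphism with
$T$ simple.

The injectivity of $T$ is well known. Indeed, let $P$ be the annihilator of
$T$, let $I$ be a right ideal, and let $u \in \Hom IT$. If $x \in I \cap P$,
then $x = xyx$ for some $y \in R$, so $u(x) = u(x)yx = 0$. Thus $u$ induces
a map on $(I+P)/P$, which is a direct summand in the completely reducible
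module $R/P$. So $u$ extends to $R$, and Baer's Criterion applies.

The least ordinal $\beta$ with $p(S_\beta) \neq 0$ is a successor, say
$\alpha + 1$. Then $p \restriction S_{\alpha+1} = \bar p \pi_\alpha$ for an
epimorphism $\bar p : L_\alpha \to T$. As $L_\alpha$ is completely
reducible, there is $s : T \to L_\alpha$ with $\bar p s = 1$.

Assume $T$ is not projective. Then $\alpha > 0$, because minimal right
ideals are direct summands in $R$. So $T$ embeds in
$\bigoplus_{0 < \delta \leq \sigma} L_\delta$. This completely reducible
module is countably generated (note that $L_\sigma$ is cyclic), which proves
$(*)$. Finally, if $M$ is weakly $R$-projective and $h \in \Hom MT$, then
$sh = \pi_\alpha f$ for some $f : M \to S_{\alpha+1} \subseteq R$, and
$pf = \bar p s h = h$.
\end{proof}

\section{Weak diamond and max-projectivity}

We need only the following form of the Weak Diamond. It is the case
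$B = B_\gamma = 2 = \{0,1\}$ of the principle stated in \cite[\S 3]{T3}.

\medskip
\noindent $(\Phi)$ \, Suppose $E$ is stationary in a regular uncountable
cardinal $\kappa$, and $A$ is the union of a continuous chain
$(A_\gamma \mid \gamma < \kappa)$ of sets of cardinality $< \kappa$. Given
any maps $c_\gamma : {}^{A_\gamma}2 \to 2$ ($\gamma \in E$), there is
$c : E \to 2$ such that each $x \in {}^{A}2$ satisfies
$c(\gamma) = c_\gamma(x \restriction A_\gamma)$ for stationarily many
$\gamma \in E$.

\begin{definition}
Let $\kappa$ be a regular uncountable cardinal. A submodule $N$ of $M$ is
\emph{$\kappa$-closed} if $N$ is $<\kappa$-generated, and $N'/N$ is
max-projective for each $<\kappa$-generated module $N'$ with
$N \subseteq N' \subseteq M$.
\end{definition}

\begin{lemma}\label{key}
Assume $\Phi$ and $(*)$. Let $M$ be max-projective and let $\kappa$ be a
regular uncountable cardinal. Then each subset
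$\{ m_\gamma \mid \gamma < \kappa \}$ of $M$ is contained in the union of a
continuous chain of $\kappa$-closed submodules indexed by $\kappa$.

In particular, each $<\kappa$-generated submodule of $M$ is contained in a
$\kappa$-closed one.
\end{lemma}

\begin{proof}
Build a continuous chain $(M_\gamma \mid \gamma < \kappa)$ of
$<\kappa$-generated submodules of $M$, with $M_0 = 0$ and
$m_\gamma \in M_{\gamma+1}$, such that whenever $M_\gamma$ is not
$\kappa$-closed, $M_{\gamma+1}$ contains a module $N'$ witnessing this. Let
$U$ be the union of the chain, and let $E$ be the set of all $\gamma$ for
which $M_\gamma$ is not $\kappa$-closed. It suffices to show that $E$ is not
stationary, since we can then restrict the chain to a club disjoint from $E$.

Suppose $E$ is stationary. For $\gamma \in E$, the module
$M_{\gamma+1}/M_\gamma$ is not max-projective, by Lemma \ref{basic}(1). So
there is a homomorphism $h_\gamma$ from $M_{\gamma+1}$ to a non-projective
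simple module such that $h_\gamma$ vanishes on $M_\gamma$, but no lift of
$h_\gamma$ does. A countable union of non-stationary sets is non-stationary.
So by $(*)$, we can shrink $E$ to a stationary set on which all the
$h_\gamma$ have the same codomain $T$. Fix an epimorphism $p : R \to T$. As
$T$ is injective, we can also fix, for each $\gamma < \kappa$ and
$g \in \Hom{M_\gamma}T$, an extension $g^+ \in \Hom{M_{\gamma+1}}T$ of $g$.

Let $\gamma \in E$ and $f \in \Hom{M_\gamma}R$. Then $f$ cannot extend both
to a lift of $(pf)^+$ and to a lift of $(pf)^+ + h_\gamma$, since the
difference of the two extensions would be a lift of $h_\gamma$ vanishing on
$M_\gamma$. So we can choose $c_\gamma(f) \in \{0,1\}$ such that
\begin{equation}\tag{$\dagger$}
f \text{ does not extend to a lift of } (pf)^+ + c_\gamma(f)\, h_\gamma .
\end{equation}

Take a continuous chain $(G_\gamma \mid \gamma < \kappa)$ of sets of
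cardinality $< \kappa$ such that $G_\gamma$ generates $M_\gamma$. Identify
the set $R$ with a subset of ${}^\omega 2$. A homomorphism $M_\gamma \to R$
is determined by its values on $G_\gamma$, so it is coded by an element of
${}^{G_\gamma \times \omega}2$, and this coding commutes with restriction.
Apply $\Phi$ with $A_\gamma = G_\gamma \times \omega$, letting $c_\gamma$ be
$0$ on the functions that are not codes. We obtain $c : E \to 2$ such that
each $f \in \Hom UR$ satisfies
$c(\gamma) = c_\gamma(f \restriction M_\gamma)$ for some $\gamma \in E$.

Define a continuous chain of homomorphisms $g_\gamma : M_\gamma \to T$ by
$g_0 = 0$ and
\[
g_{\gamma+1} = g_\gamma^+ + c(\gamma)\, h_\gamma \quad (\gamma \in E),
\qquad
g_{\gamma+1} = g_\gamma^+ \quad (\gamma \notin E).
\]
By Lemma \ref{basic}(1), their union has a lift $f : U \to R$. Take
$\gamma \in E$ with $c(\gamma) = c_\gamma(f \restriction M_\gamma)$. Then
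$f \restriction M_\gamma$ lifts $g_\gamma$, and its extension
$f \restriction M_{\gamma+1}$ lifts
$g_\gamma^+ + c_\gamma(f \restriction M_\gamma)\, h_\gamma$. This
contradicts $(\dagger)$.

The final claim follows from the first one by the regularity of $\kappa$.
\end{proof}

We can now prove \cite[Theorem 3.2]{T3} in a slightly more general form.

\begin{theorem}\label{main}
Assume $\Phi$. Let $R$ be a semiartinian von Neumann regular ring satisfying
$(*)$. Then each max-projective module is a direct sum of finitely generated
projective modules.

In particular, if $R$ is small, then all weakly $R$-projective modules and
all $R$-projective modules are projective.
\end{theorem}

\begin{proof}
By Lemma \ref{small}, only the first claim needs a proof. Let $M$ be
max-projective. We use induction on the least cardinality $\lambda$ of a
generating set of $M$. Lemma \ref{basic}(2) covers finite $\lambda$.

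For infinite $\lambda$, it suffices to write $M$ as the union of a chain
$(B_i \mid i < \theta)$ of $<\lambda$-generated submodules, not necessarily
continuous, such that
\begin{equation}\tag{$\ddagger$}
\textstyle \sum_{i<j} B_i \text{ is a direct summand in } B_j
\text{ for each } j < \theta .
\end{equation}
Indeed, if $C_j$ is a complement of this summand, then
$M = \bigoplus_{j<\theta} C_j$. Each $C_j$ is $<\lambda$-generated, and it
is max-projective by Lemma \ref{basic}(1), so the inductive hypothesis
applies to it.

\medskip
\emph{Case 1: $\lambda = \aleph_0$.} Write $M$ as the union of a chain
$(B_i \mid i < \omega)$ of finitely generated submodules. They are
projective by Lemma \ref{basic}, so $(\ddagger)$ holds because $R$ is von
Neumann regular.

\medskip
\emph{Case 2: $\lambda$ is regular and uncountable.} By Lemma \ref{key}, $M$
is the union of a continuous chain $(B_i \mid i < \lambda)$ of
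$\lambda$-closed submodules. Each $B_{i+1}/B_i$ is projective by the
inductive hypothesis, which gives $(\ddagger)$.

\medskip
\emph{Case 3: $\lambda$ is singular, of cofinality $\theta$.} Write a
generating set of $M$ as the union of a chain $(X_i \mid i < \theta)$, where
$\mu_i = \card{X_i}$ satisfies $\theta \leq \mu_i < \lambda$. By a
\emph{decomposition} of a module we mean a set of finitely generated
submodules of which it is the direct sum. For each $n < \omega$, we construct
a chain $(B_i^n \mid i < \theta)$, with $B_i^n$ a $\mu_i^+$-closed submodule
of $M$, and decompositions $D_i^n$ of the $B_i^n$.

By recursion on $i$, use Lemma \ref{key} to choose $B_i^0$ containing $X_i$
and all $B_k^0$ with $k < i$. The inductive hypothesis provides $D_i^0$.

Suppose the $n$th step is done. For $i \leq j < \theta$, the module $B_i^n$
is a $\leq \mu_i$-generated submodule of $B_j^n$. So it is contained in the
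sum $Y_{ij}^n$ of at most $\mu_i$ members of $D_j^n$. By recursion on $i$,
choose a $\mu_i^+$-closed submodule
\[
B_i^{n+1} \supseteq \sum_{k<i} B_k^{n+1} + \sum_{i \leq j < \theta} Y_{ij}^n .
\]
Lemma \ref{key} allows this, since $\theta \leq \mu_i$ makes the right-hand
side $\leq \mu_i$-generated. We have
$B_i^n \subseteq Y_{ii}^n \subseteq B_i^{n+1}$. As $B_i^n$ is
$\mu_i^+$-closed, the inductive hypothesis shows that $B_i^{n+1}/B_i^n$ is a
direct sum of finitely generated projective modules. Hence $D_i^n$ extends
to a decomposition $D_i^{n+1}$ of $B_i^{n+1}$.

The $\leq \mu_i$-generated modules $B_i = \bigcup_{n<\omega} B_i^n$ form a
chain with union $M$, and $D_j = \bigcup_{n<\omega} D_j^n$ is a
decomposition of $B_j$. For $i < j$, the inclusions
$B_i^n \subseteq Y_{ij}^n \subseteq B_i^{n+1}$ show that
$B_i = \sum_{n<\omega} Y_{ij}^n$. Therefore $\sum_{i<j} B_i$ is the sum of a
subset of $D_j$, and $(\ddagger)$ holds.
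\end{proof}

\begin{remark}\label{credits}
Lemma \ref{basic}(1), Case 1, and the use of the section $s$ in Lemma
\ref{small} follow arguments in \cite{T2,T3}. The diagonalization in Lemma
\ref{key} is the method of Devlin and Shelah \cite{DS}. Other module
versions of it appear in \cite[XII.1.10]{EM}, \cite[Lemma 2.9]{ST} and
\cite{T3}. Shrinking $E$ so that a single test epimorphism suffices is
\v{S}aroch's idea \cite[Remark 3.3]{T3}.

Case 3 is a direct proof of the instance of Shelah's theorem \cite{S} that
is needed here. The array $(B_i^n)$ with growing decompositions comes from
the proof of that theorem by Shelah and Hodges \cite{H}; see also \cite{E}.
Two parts of that proof are unnecessary in our setting. The entries of the
array need no separate construction, as Lemma \ref{key} already supplies
them. Nor do we have to make the final chain continuous: we close $B_i$ under
supports in \emph{all} the later decompositions $D_j$, which gives
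$(\ddagger)$ at limit and successor ordinals alike.
\end{remark}

\end{document}
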